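\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\h}{{\cal H}}
\newcommand{\mm}{{\mathfrak M}}
\newcommand{\nn}{{\mathfrak N}}
\newcommand{\dom}{{\cal D}}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\rx}{{\mathbb R}}
\newcommand{\e}{{\rm e}}
\renewcommand{\i}{{\rm i}}
\renewcommand{\d}{{\rm d}}
\newcommand{\R}{{\rm R}}
\newcommand{\s}{{\rm S}}
\newcommand{\ran}{{\rm Ran}\,}
\newcommand{\Dom}{{\rm Dom}\,}
\newcommand{\IM}{{\rm Im}\,}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\blacksquare$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Return to equilibrium for interacting reservoirs\\ and the Unruh effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A small quantum system coupled to a thermal reservoir is expected to reach the temperature of the reservoir. The existing proofs treat reservoirs of free particles. We prove return to equilibrium for a class of interacting reservoirs, using only symmetry, locality and modular theory.

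The main example is a uniformly accelerated detector coupled to bounded local observables of a relativistic quantum field theory with the Bisognano--Wichmann property. If the theory has a mass gap, then at every coupling strength the Liouville operator has finitely many eigenvalues and otherwise absolutely continuous spectrum. If the level shift operators satisfy the Fermi Golden Rule Condition, the coupled system returns to equilibrium at the Unruh temperature for all coupling constants outside a discrete set. Nonzero exceptional couplings can occur.

The same results hold for conformal theories with discrete spectrum, including chiral conformal heat baths at rest. For small couplings they hold in all spacetime dimensions $d\geq3$, with neither a mass gap nor conformal symmetry.
\end{abstract}

\section{Introduction and main results}

The ergodic properties of a small system in contact with a thermal reservoir are determined by the spectrum of its Liouville operator $L_\lambda=L_0+\lambda I$. At second order in $\lambda$, the motion of the eigenvalues of $L_0$ is described by level shift operators. Merkli \cite{M} showed that the basic properties of these operators follow from Tomita--Takesaki theory, whatever the reservoir is made of.

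The passage from level shift operators to the true dynamics has been much less general. Return to equilibrium was proved at weak coupling in \cite{JP,BFS,DJ,FM,DK}, and for the spin-boson model with arbitrary coupling and small tunneling in \cite{KMS}. Spectral results at arbitrary coupling are collected in \cite{Mo}. All these works use a free field as the reservoir, and their tools (the number operator, second quantized deformations, Wick's theorem) depend on this. Interacting reservoirs are named as an outstanding difficulty in \cite{M2}. The scattering approach of \cite{Ro} is model independent, but it assumes an asymptotic abelianness in time which is not known for interacting fields in general.

The Unruh effect \cite{U} shows what is missing. By the Bisognano--Wichmann theorem, the vacuum of an interacting field is a KMS state for a uniformly accelerated observer \cite{BW,S}. This does not yet say that a thermometer carried by the observer reaches the corresponding temperature. De Bi\`evre and Merkli \cite{DM} proved that it does for the free scalar field at small coupling.

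\medskip

In this paper we prove it for interacting fields, starting from the axioms of local quantum physics. For massive and for conformal theories the result extends to all coupling constants outside a discrete set. To our knowledge these are the first theorems on return to equilibrium for a small system coupled to a general interacting quantum field.

There are two main steps. First, the reservoirs in question have symmetry generators $N$ which are expanded or contracted by the dynamics. Such structures were studied as quantum Anosov systems in \cite{ENTS}. We show that they survive the coupling: for every $\lambda$, a bounded perturbation $\widetilde N$ of $N$ is rescaled in the same way by the coupled dynamics. The singular spectral subspace of $L_\lambda$ then lies in the common kernel of the $\widetilde N$, as in Mautner's argument for geodesic flows \cite{Ma}. A related use of Lax--Phillips structures, for classical systems at arbitrary coupling, appears in \cite{JP2}.

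Second, we show that this common kernel is governed by a Fredholm problem which depends analytically on $\lambda$. For massive theories this follows from the mass gap and locality, without any nuclearity condition or particle structure. The proof combines the relation between modular operators and energy damping \cite{BDL,Bo}, a Beurling--Deny inequality in the standard form \cite{Ci}, and the Reeh--Schlieder argument. It is close in spirit to the comparison of null energies of different purifications in \cite{CF}, and to the treatment of the species problem in \cite{Ca}.

\medskip

Section \ref{setup} describes the systems, and Section \ref{results} states the general results, Theorems \ref{main} and \ref{relax}. Section \ref{examples} applies them to quantum fields; the Unruh effect is Theorem \ref{unruh}. Section \ref{fgr} examines the Fermi Golden Rule Condition and the exceptional couplings. All proofs are in Section \ref{proofs}.

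\subsection{Open systems with hyperbolic reservoirs}
\label{setup}

We use the framework of \cite{M}; see \cite{BR,DJP} for background. The small system has a finite-dimensional Hilbert space ${\cal K}$ and a Hamiltonian $H$. Its algebra $\mm_\s={\cal B}({\cal K})\otimes1$ acts on $\h_\s={\cal K}\otimes{\cal K}$, with Liouville operator $L_\s=H\otimes1-1\otimes H$, Gibbs vector $\Psi_\beta$ and modular conjugation $J_\s$.

The reservoir is a von Neumann algebra $\mm_\R$ on $\h_\R$, with a cyclic and separating unit vector $\Phi$, modular operator $\e^{-\beta L_\R}$ and modular conjugation $J_\R$. Put
\[
\h=\h_\s\otimes\h_\R,\quad \mm=\mm_\s\otimes\mm_\R,\quad J=J_\s\otimes J_\R,\quad \Omega_0=\Psi_\beta\otimes\Phi .
\]
We write $P=|\Phi\rangle\langle\Phi|$ and $Q=1-P$. Trivial tensor factors are omitted, and the range of $P$ in $\h$ is identified with $\h_\s$.

For a selfadjoint $V\in\mm$ and $\lambda\in\rx$ set
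\[
L_0=L_\s+L_\R,\qquad I=V-JVJ,\qquad L_\lambda=L_0+\lambda I .
\]
The coupled dynamics is $\alpha^t_\lambda(A)=\e^{\i tL_\lambda}A\e^{-\i tL_\lambda}$. It has a cyclic and separating $\beta$-KMS unit vector $\Omega_\lambda$, and
\[
L_\lambda\Omega_\lambda=0,\qquad JL_\lambda J=-L_\lambda,\qquad \|\Omega_\lambda-\Omega_0\|=O(\lambda),
\]
see \cite{Ar,DJP}. The system has the property of {\it return to equilibrium} if
\begin{equation}
\lim_{|t|\to\infty}\mu(\alpha_\lambda^t(A))=\sca{\Omega_\lambda}{A\Omega_\lambda}
\label{rte}
\end{equation}
for every normal state $\mu$ on $\mm$ and every $A\in\mm$.

The following three conditions are assumed in Theorems \ref{main} and \ref{relax} and in Section \ref{fgr}.
\begin{itemize}
\item[{\bf R1}] There are selfadjoint operators $N_1,\ldots,N_k$ on $\h_\R$ and signs $\kappa_j=\pm1$ such that $N_j\Phi=0$, $J_\R N_jJ_\R=N_j$ and
\[
\e^{\i tL_\R}N_j\e^{-\i tL_\R}=\e^{\kappa_jt}N_j .
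\]
\item[{\bf R2}] Put $n_\pm(\psi)=\sum_{\kappa_j=\pm1}\|N_j\psi\|\in[0,\infty]$. There is a constant $C$ such that
\[
|\sca{\varphi}{Q\psi}|\le C\big(n_+(\varphi)^{1/2}+n_-(\psi)^{1/2}\big)\qquad\text{for }\|\varphi\|,\|\psi\|\le1 .
\]
\item[{\bf V}] $V$ leaves each $\Dom N_j$ invariant, the commutators $[V,N_j]$ are bounded, and $PVP=0$.
\end{itemize}
Let $\dom=\bigcap_j\Dom N_j\subset\h$. It is a Hilbert space with norm given by $\|\psi\|_\dom^2=\|\psi\|^2+\sum_j\|N_j\psi\|^2$. For large couplings we use either one of two further conditions. They describe massive and conformal theories, respectively.
\begin{itemize}
\item[{\bf M}] $\beta=2\pi$, and the family in R1 consists of two strongly commuting operators $N_\pm\ge0$, with signs $\pm1$, such that $N_++N_-\ge2mQ$ for some $m>0$. With
\[
U(a,b)=\e^{\i(aN_+-bN_-)},\qquad \mm(a,b)=U(a,b)\mm_\R U(a,b)^*,
\]
one has $\mm(a,b)\subset\mm_\R$ for $a,b\ge0$, and $V$ commutes with $\mm(r_0,r_0)$ for some $r_0>0$.
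\item[{\bf C}] The embedding of $\dom$ in $\h$ is compact.
\end{itemize}

\subsection{Main results}
\label{results}

For an eigenvalue $e$ of $L_\s$ let $P_e=\chi_{L_\s=e}\otimes P$. The level shift operators are
\[
\Lambda_e=\lim_{\epsilon\downarrow0}P_eI\,Q(L_0-e-\i\epsilon)^{-1}IP_e,\qquad \Lambda=\bigoplus_e\Lambda_e .
\]
The limits exist by Lemma \ref{decay}, and $\IM\Lambda\ge0$. We use the Fermi Golden Rule Condition in the following form.
\begin{itemize}
\item[{\bf FGR}] Every eigenvector of $\Lambda$ with a real eigenvalue is a multiple of $\Psi_\beta$.
\end{itemize}
Let $\nu(\lambda)\ge1$ be the number of eigenvalues of $L_\lambda$, counted with multiplicity. A subset of an interval is called {\it discrete} if it has no accumulation point in that interval.

\begin{theorem}
\label{main}
There is a $\lambda_0\in(0,\infty]$, with $\lambda_0=\infty$ if {\rm M} or {\rm C} holds, for which the following is true.
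\begin{itemize}
\item[(a)] For $|\lambda|<\lambda_0$ the operator $L_\lambda$ has no singular continuous spectrum, and $\nu(\lambda)<\infty$.
\item[(b)] The function $\nu$ equals its minimum on $(-\lambda_0,\lambda_0)$ outside a discrete set ${\cal E}$.
\item[(c)] If {\rm FGR} holds, this minimum is $1$. For every $\lambda\in(-\lambda_0,\lambda_0)\setminus{\cal E}$, the spectrum of $L_\lambda$ is then absolutely continuous apart from the simple eigenvalue $0$, and return to equilibrium holds. This includes all sufficiently small $\lambda\ne0$.
\end{itemize}
\end{theorem}

At weak coupling the level shift operators also give the relaxation time. Let $\rho_\lambda(t)$ be the density matrix of the small system at time $t$, when the initial state is the product of a density matrix $\rho$ and the vector state $\Phi$. Let $\rho_\beta=\e^{-\beta H}/{\rm tr}\,\e^{-\beta H}$.

\begin{theorem}
\label{relax}
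Assume {\rm FGR}. There are $c,C>0$ such that, for small $\lambda\neq0$, all $t\ge0$ and all $\rho$,
\begin{gather}
\big\|P\e^{-\i tL_\lambda}P-\e^{-\i t(L_\s-\lambda^2\Lambda)}\big\|\le C|\lambda|^{1/5},\label{davies}\\
\|\rho_\lambda(t)-\rho_\beta\|_1\le C\big(\e^{-c\lambda^2t}+|\lambda|^{1/5}\big).\label{gibbs}
\end{gather}
\end{theorem}

{\bf Remarks.} 1) Parts (a) and (b) of Theorem \ref{main} do not use FGR. They apply when FGR fails because $H$ is degenerate, the situation studied in \cite{M}. If $\nu(\lambda)=1$ for one $\lambda\in(-\lambda_0,\lambda_0)$, the conclusions of (c) follow.

2) For free reservoirs, estimates like \eqref{davies} go back to Davies \cite{Da} for bounded $\lambda^2t$. For all times see \cite{M2}, where the error is $O(\lambda^2)$. We have not optimized the exponent.

3) The interaction $V$ is bounded throughout. We obtain no rate of convergence in \eqref{rte} at large coupling.

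\section{Examples}
\label{examples}

\subsection{Accelerated detector in an interacting quantum field}

By a {\it local theory} on Minkowski space $\rx^d$, $d\ge2$, we mean an isotonous net of von Neumann algebras ${\cal A}(O)$ on $\h_\R$ with the following properties.
\begin{itemize}
\item[(i)] Algebras of spacelike separated regions commute.
\item[(ii)] The net is covariant under a strongly continuous unitary representation ${\cal U}$ of the proper orthochronous Poincar\'e group. The energy-momentum $({\sf P}^\mu)$ has spectrum in the closed forward cone. The vacuum $\Phi$ is invariant, and its multiples are the only translation invariant vectors.
\item[(iii)] (Bisognano--Wichmann property.) Let $W=\{x:|x^0|<x^1\}$. Then $\Phi$ is cyclic and separating for $\mm_\R={\cal A}(W)$. The modular operator is $\e^{-2\pi L_\R}$, where $L_\R$ generates the boosts in the $x^1$-direction. Moreover $J_\R{\cal U}(g)J_\R={\cal U}(jgj)$, where $j$ reverses $x^0$ and $x^1$.
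\end{itemize}
Property (iii) holds for nets generated by Wightman fields under standard regularity assumptions \cite{BW,DF}. The weakly coupled $P(\phi)_2$ and $\phi^4_3$ models are interacting examples with a mass gap \cite{GJS,FO}.

The theory has a {\it mass gap} if ${\sf P}^0\ge mQ$ for some $m>0$. We call it {\it conformal with discrete spectrum} if ${\cal U}$ extends to a positive energy representation of the covering of the conformal group, fixing $\Phi$ and obeying the relation in (iii), and if the conformal Hamiltonian has compact resolvent.

A {\it detector} is a small system coupled through a finite sum
\begin{equation}
V=\sum_a G_a\otimes1\otimes B_a .
\label{detector}
\end{equation}
Here the $G_a$ are hermitian matrices, and the $B_a$ are selfadjoint elements of ${\cal A}(O)$ with vacuum expectation zero, for a bounded region $O$ with closure in $W$. We require the $B_a$ to be smooth: the maps $g\mapsto{\cal U}(g)B_a{\cal U}(g)^*$ are $C^\infty$ in norm. In the conformal case this refers to the conformal group. Any local observable becomes smooth on averaging it with a test function supported near the identity of the group.

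An observer with acceleration $a$ has proper time $t/a$. Thus $aH$ is the detector Hamiltonian in proper time, and $\beta=2\pi$ corresponds to the Unruh temperature $a/2\pi$.

\begin{theorem}[Unruh effect]
\label{unruh}
Consider a detector in a local theory.
\begin{itemize}
\item[1.] If $d\ge2$ and the theory has a mass gap, then {\rm R1, R2, V} and {\rm M} hold.
\item[2.] If $d\ge3$, then {\rm R1, R2} and {\rm V} hold without further assumptions.
\item[3.] If $d\ge3$ and the theory is conformal with discrete spectrum, then {\rm R1, R2, V} and {\rm C} hold.
\end{itemize}
Hence Theorems \ref{main} and \ref{relax} apply. Under {\rm FGR}, every normal state converges to the coupled equilibrium state at the Unruh temperature. This holds for all real $\lambda$ outside a discrete set in cases 1 and 3, and for all small $\lambda\ne0$ in case 2.
\end{theorem}

We do not know whether the restriction to small $\lambda$ can be removed in case 2.

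\subsection{Chiral conformal heat baths}

Consider a M\"obius covariant local net on the compactified real line with a unique vacuum $\Phi$. Let $\mm_\R={\cal A}((0,\infty))$ and let $L_\R$ generate the dilations. The modular operator is $\e^{-2\pi L_\R}$, and $J_\R$ implements $x\mapsto-x$ \cite{BGL}.

If the net is diffeomorphism covariant, the exponential map identifies this system with the theory on the whole line, evolving by ordinary translations, in its geometric KMS state \cite{CLTW}. The temperature is set by the unit of time. So this reservoir is a heat bath at rest, at any positive temperature. Examples are the Virasoro and loop group models.

\begin{theorem}
\label{chiral}
Suppose that the conformal Hamiltonian has finite-dimensional eigenspaces. Let $V$ be as in \eqref{detector}, with selfadjoint $B_a\in\mm_\R$ which are smooth for the M\"obius group and have vacuum expectation zero. Then {\rm R1, R2, V} and {\rm C} hold.
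\end{theorem}

\section{The Fermi Golden Rule Condition and exceptional couplings}
\label{fgr}

Condition FGR can be verified without knowing the correlation functions of the reservoir. For a matrix $G$ write $G=\sum_\omega G_\omega$, where $[H,G_\omega]=\omega G_\omega$.

\begin{proposition}
\label{generic}
Let $V=G\otimes1\otimes B\ne0$, with $G$ and $B$ selfadjoint. The spectral measure of $L_\R$ in the vector $B\Phi$ has a real analytic density $\varrho_B\not\equiv0$. If only scalars commute with all the $G_\omega$ for which $\varrho_B(-\omega)\ne0$, then {\rm FGR} holds.
\end{proposition}

For example, take a two-level detector with $H={\rm diag}(E,0)$ and $G$ the Pauli matrix $\sigma_1$. Let $B\neq0$ be any observable as in \eqref{detector}, in any local theory with a mass gap. Then for all $E>0$ outside a discrete set, return to equilibrium holds for all $\lambda$ outside a discrete set (depending on $E$).

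The set ${\cal E}$ in Theorem \ref{main} cannot be replaced by $\{0\}$.

\begin{proposition}
\label{exception}
There is a two-level detector in a local theory with a mass gap which satisfies {\rm FGR} and does not return to equilibrium at $\lambda=1$.
\end{proposition}

\section{Proofs}
\label{proofs}

\subsection{The rescaled generators of the coupled system}

Condition R2 extends from $\h_\R$ to $\h$ by taking components in $\h_\s$. Since $J$ commutes with the $N_j$, the operator $I$ has the properties listed for $V$ in Condition V. In particular $n_\pm(I\psi)\le C(n_\pm(\psi)+\|\psi\|)$.

\begin{lemma}
\label{decay}
For $\varphi,\psi\in\dom$ and $t\geq0$,
\begin{align}
\|Q\psi\|&\le C\big(n_+(\psi)+n_-(\psi)\big),\label{gap}\\
|\sca{\varphi}{Q\psi}|&\le C\big(n_+(\varphi)\,n_-(\psi)\big)^{1/4}\quad\text{if }\|\varphi\|,\|\psi\|\le1,\label{product}\\
|\sca{\varphi}{Q\e^{-\i tL_0}\psi}|&\le C\e^{-t/4}\|\varphi\|_\dom\|\psi\|_\dom .\label{mixing}
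\end{align}
\end{lemma}

{\it Proof.} For \eqref{gap}, apply R2 with both vectors equal to $Q\psi/\|Q\psi\|$, and use $N_jQ=N_j$. By R1,
\begin{equation}
n_\pm(\e^{\i sL_0}\psi)=\e^{\mp s}n_\pm(\psi).
\label{scale}
\end{equation}
Applying R2 to $\e^{\i sL_0}\varphi$ and $\e^{\i sL_0}\psi$ and minimizing over $s$ gives \eqref{product}. Finally, \eqref{product} and \eqref{scale} give \eqref{mixing}. \qed

\medskip

Set $\Gamma_t=\e^{\i tL_\lambda}\e^{-\i tL_0}$. This unitary is given by the Dyson series in the operators $I(s)=\e^{\i sL_0}I\e^{-\i sL_0}$, with $s$ between $0$ and $t$.

\begin{lemma}
\label{dress}
Let $\lambda\in\rx$, and let $N$ be one of the $N_j$, with sign $\kappa$. There is a selfadjoint operator $\widetilde N=N+K(\lambda)$ with $\|K(\lambda)\|\le C|\lambda|$ such that
\begin{gather}
\e^{\i tL_\lambda}\widetilde N\e^{-\i tL_\lambda}=\e^{\kappa t}\widetilde N\qquad(t\in\rx),\label{cov}\\
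\|\Gamma_{\kappa T}N\Gamma_{\kappa T}^*-\widetilde N\|\le C|\lambda|\e^{-T}\qquad(T\ge0).\label{tail}
\end{gather}
Moreover $J\widetilde NJ=\widetilde N$, and $K$ extends analytically to a strip around the real axis.
\end{lemma}

{\it Proof.} On $\Dom N$ with the graph norm, $\e^{\i tL_0}$ is a strongly continuous group and $I$ is bounded. So the Dyson series of $\Gamma_t$ and $\Gamma_t^*$ converge on this space. By R1,
\[
[I(s),N]=\e^{-\kappa s}\e^{\i sL_0}[I,N]\e^{-\i sL_0}.
\]
Differentiating $N(t):=\Gamma_tN\Gamma_t^*$ on $\Dom N$, we obtain
\begin{equation}
N(t)=\e^{-\kappa t}\e^{\i tL_\lambda}N\e^{-\i tL_\lambda}
=N+\lambda\int_0^t\e^{-\kappa s}\,\e^{\i sL_\lambda}\,\i[I,N]\,\e^{-\i sL_\lambda}\,\d s .
\label{Nt}
\end{equation}
The last term converges in norm as $\kappa t\to\infty$. Call its limit $K(\lambda)$. This gives the bound on $K$ and \eqref{tail}. Letting $\kappa t\to\infty$ in $\e^{\i sL_\lambda}N(t)\e^{-\i sL_\lambda}=\e^{\kappa s}N(t+s)$ gives \eqref{cov}.

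The conjugation $J$ commutes with $N$ and with $\Gamma_t$, hence with $\widetilde N$. For complex $\lambda$, the operator $\e^{\i sL_\lambda}$ is entire in $\lambda$ and has norm at most $\e^{|s\,\IM\lambda|\,\|I\|}$. So $K$ is analytic for $2|\IM\lambda|\,\|I\|<1$. \qed

\medskip

Define the bounded operator
\[
D(\lambda):\dom\to\h^{k},\qquad D(\lambda)\psi=(\widetilde N_1\psi,\ldots,\widetilde N_k\psi).
\]

\begin{lemma}
\label{singular}
For every real $\lambda$, the singular spectral subspace of $L_\lambda$ is contained in $\ker D(\lambda)$. If this kernel is finite-dimensional, it is the span of the eigenvectors of $L_\lambda$.
\end{lemma}

{\it Proof.} Suppose $\psi$ has spectral support in $[R^{-1},R]$ for $|\widetilde N_j|$. By \eqref{cov}, $\sca{\psi}{\e^{\i tL_\lambda}\psi}=0$ for $|t|>2\log R$, so the spectral measure of $L_\lambda$ in $\psi$ is absolutely continuous. Such vectors are dense in $(\ker\widetilde N_j)^\perp$. This proves the first claim. The second follows because $\ker D(\lambda)$ is invariant under $\e^{\i tL_\lambda}$, again by \eqref{cov}. \qed

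\medskip

In particular, by \eqref{gap}, $L_0$ has no eigenvectors in $\ran Q$. The central estimate of the paper is the following.

\begin{proposition}
\label{fredholm}
Suppose that $|\lambda|$ is small, or that {\rm C} holds, or that {\rm M} holds. Then there is an $\epsilon>0$ such that every subspace ${\cal X}\subset\dom$ on which $\|D(\lambda)\psi\|\le\epsilon\|\psi\|$ is finite-dimensional.
\end{proposition}

\subsection{Proof of Proposition \ref{fredholm}}

On ${\cal X}$ we have
\begin{equation}
\|N_j\psi\|\le(\epsilon+C|\lambda|)\|\psi\| .
\label{energy}
\end{equation}
If $\epsilon$ and $\lambda$ are small, \eqref{gap} gives $\|Q\psi\|\le\|\psi\|/2$ on ${\cal X}$. Then the finite rank projection $P$ is injective on ${\cal X}$. If C holds, \eqref{energy} shows that the unit ball of ${\cal X}$ is precompact. In both cases we are done.

For the rest of this subsection we assume M and fix $\lambda\in\rx$. We will show that an orthonormal family in ${\cal X}$ can be approximately created from $\Phi$ by a row of operators in $\mm_\R'$, and also by a row in $\mm_\R$, with norms independent of the size of the family. The two rows commute, and this bounds the size.

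\medskip

{\bf The natural cone.} Fix $r\ge0$ and put $\nn=\mm(r,r)$. The unitary $U(r,r)$ fixes $\Phi$ and commutes with $N_\pm$. So the modular objects $\Delta$, $J_\nn$ of $(\nn,\Phi)$ satisfy
\[
\Delta^{\i t}N_\pm\Delta^{-\i t}=\e^{\mp2\pi t}N_\pm,\qquad J_\nn N_\pm J_\nn=N_\pm .
\]
Also, $\tau^\pm_a(X)=\e^{\pm\i aN_\pm}X\e^{\mp\i aN_\pm}$ maps $\nn$ into itself for $a\ge0$.

Let $\nn_n=M_n(\nn)$ act by left matrix multiplication on the Hilbert space $\h_n$ of $n\times n$ matrices with entries in $\h_\R$. The vector $\Phi_n={\rm diag}(\Phi,\ldots,\Phi)$ is cyclic and separating. Its modular operator is $\Delta$, applied to each entry. Its modular conjugation $J_n$ transposes the matrix and applies $J_\nn$ to each entry. The operators $N_\pm$, $P$ and $Q$ also act entrywise. An element of $\nn_n'$ acts on every row, viewed as a vector of $\cx^n\otimes\h_\R$, by one and the same operator in $M_n(\nn')$.

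The natural cone is the closure ${\cal P}_n$ of $\{\Delta^{1/4}X\Phi_n: X\in\nn_n,\ X\ge0\}$. We use these standard facts \cite[Section 2.5.4]{BR}. The cone is self-dual and is fixed pointwise by $J_n$. It is invariant under $XJ_nXJ_n$ for $X\in\nn_n$. For each $\chi\in\h_n$ it contains a unique vector $|\chi|$ which induces the same functional on $\nn_n$ as $\chi$. The map $X|\chi|\mapsto X\chi$ then extends to a partial isometry $v'\in\nn_n'$ with $\chi=v'|\chi|$.

\begin{lemma}
\label{kato}
For all $n$ and all $\chi\in\h_n$ in the form domain of $N_\pm$,
\[
\big\|N_\pm^{1/2}|\chi|\big\|^2\le2\,\big\|N_\pm^{1/2}\chi\big\|^2 .
\]
\end{lemma}

{\it Proof.} For $X\in\nn$, $a>0$ and real $t$,
\[
\Delta^{\i t}\tau_a^\pm(X)\Phi=\exp\big(\pm\i a\,\e^{\mp2\pi t}N_\pm\big)\Delta^{\i t}X\Phi .
\]
Both sides extend continuously to the strip $-1/2\le\IM t\le0$ and analytically to its interior. Indeed, $\nn\Phi\subset\Dom\Delta^{1/2}$, and the exponential is a contraction in the strip because $N_\pm\ge0$. At $t=-\i/4$ we find
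\[
\Delta^{1/4}\tau_a^\pm(X)\Phi=\e^{-aN_\pm}\Delta^{1/4}X\Phi .
\]
Since $\tau_a^\pm$ is completely positive, $S=\e^{-aN_\pm}$ preserves all the cones ${\cal P}_n$.

Write $\xi=|\chi|$, $\chi=v'\xi$ and $w=J_nv'J_n\in\nn_n$. The vector $\xi\oplus0$ lies in ${\cal P}_{2n}$. Apply $XJ_{2n}XJ_{2n}$ to it, with $X=\left(\begin{smallmatrix}1&0\\ \sigma w&0\end{smallmatrix}\right)$ and $\sigma\in\{1,-1\}$. The result is
\[
\Xi_\sigma=\begin{pmatrix}\xi&\sigma\chi\\ \sigma J_n\chi&w\chi\end{pmatrix}\in{\cal P}_{2n}.
\]
Since $S$ commutes with $J_n$, self-duality gives
\[
0\le\sca{\Xi_{-1}}{S\,\Xi_{1}}=\sca{\xi}{S\xi}+\sca{w\chi}{Sw\chi}-2\sca{\chi}{S\chi}.
\]
The middle term is at most $\|\chi\|^2=\|\xi\|^2$. Hence $\sca{\xi}{(1-S)\xi}\le2\sca{\chi}{(1-S)\chi}$. Divide by $a$ and let $a\downarrow0$. \qed

\medskip

Now take $\epsilon=m/256$. Choose $T$ so that the right side of \eqref{tail} is at most $\epsilon$, and set $r=r_0\e^T$ and $\nn=\mm(r,r)$. Let $\psi_1,\ldots,\psi_n\in{\cal X}$ be orthonormal, with $n\ge d_\s:=\dim\h_\s$. Fix an orthonormal basis $(e_\alpha)$ of $\h_\s$ and write $\psi_i=\sum_{\alpha\le d_\s}e_\alpha\otimes\psi_{i\alpha}$. We regard $\h_\s$ as a subspace of $\cx^n$ through this basis.

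\medskip

{\bf Step 1.} {\it There are $Y_{i\alpha}\in\nn'$ such that}
\begin{equation}
\sum_iY_{i\alpha}Y_{i\alpha}^*\le1\quad\text{\it for each }\alpha,\qquad
\sum_{i,\alpha}\|\psi_{i\alpha}-Y_{i\alpha}\Phi\|^2\le\frac n{64}.
\label{step1}
\end{equation}

For $|s|\le T$, the operator $\e^{\i sL_0}V\e^{-\i sL_0}$ commutes with $\mm(\e^sr_0,\e^{-s}r_0)$, which contains $\nn$. The operator $\e^{\i sL_0}JVJ\e^{-\i sL_0}$ lies in $\mm'$, so it commutes with $\nn$ as well. Therefore $\Gamma_{\pm T}$ commute with $\nn$.

Let $\chi\in\h_n$ be the matrix with rows $\psi_i$, and let $\chi_\pm$ be the matrices with rows $\Gamma_{\pm T}^*\psi_i$. All three induce the functional $X\mapsto\sum_{i,j}\sca{\psi_i}{X_{ij}\psi_j}$ on $\nn_n$. Hence
\[
|\chi|=|\chi_+|=|\chi_-|=:\xi .
\]
By \eqref{tail} and $\|\widetilde N_\pm\psi_i\|\le\epsilon$, we have $\sca{\chi_\pm}{N_\pm\chi_\pm}\le2\epsilon n$. Apply Lemma \ref{kato} to $\chi_+$ with $N_+$, and to $\chi_-$ with $N_-$. Together with the mass gap this gives
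\[
2m\|Q\xi\|^2\le\|N_+^{1/2}\xi\|^2+\|N_-^{1/2}\xi\|^2\le8\epsilon n ,
\]
so $\|Q\xi\|^2\le n/64$.

Evaluating the functional on scalar matrices shows that the rows $\xi_i$ of $\xi$ are orthonormal. Write $P\xi_i=h_i\otimes\Phi$ with $h_i\in\cx^n$. By Bessel's inequality, $\sum_i|h_i\rangle\langle h_i|\le1$. We also have $\psi_i=v'\xi_i$ for a contraction $v'\in M_n(\nn')$. Define
\[
Y_i:\h_\R\to\cx^n\otimes\h_\R,\qquad Y_i\varphi=v'(h_i\otimes\varphi).
\]
Then $\sum_iY_iY_i^*\le1$ and $\psi_i-Y_i\Phi=v'Q\xi_i$. The components $Y_{i\alpha}$ of $Y_i$ lie in $\nn'$ and satisfy \eqref{step1}.

\medskip

{\bf Step 2.} {\it There are a constant $M$, depending neither on $n$, nor on the $\psi_i$, nor on the basis, and operators $Z_{i\alpha}\in\mm_\R'$ such that}
\begin{equation}
\sum_iZ_{i\alpha}Z_{i\alpha}^*\le M^2\quad\text{\it for each }\alpha,\qquad
\sum_{i,\alpha}\|\psi_{i\alpha}-Z_{i\alpha}\Phi\|^2\le\frac n{16}.
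\label{step2}
\end{equation}

The functions $g(p)=\int_r^\infty f(a)\e^{-\i ap}\,\d a$, with $f\in L^1$, are uniformly dense in $C_0([0,\infty))$. To see this, let a finite complex measure $\mu$ on $[0,\infty)$ annihilate them. Then $\int\e^{-\i ap}\d\mu(p)$ is analytic for $\IM a<0$, continuous up to the real axis, and zero for $a\ge r$. So it vanishes identically, and $\mu=0$.

For $0<\delta<1$, choose $g$ within $\delta/2$ of $(1-\delta/2)\e^{-\delta p}$. Then $|g|\le1$ and $|1-g(p)|\le\delta(1+p)$ on $[0,\infty)$. The operator $F=g(N_+)\overline g(N_-)$ is a contraction, and
\[
\|(1-F)\psi_i\|\le\delta\big(2+\|N_+\psi_i\|+\|N_-\psi_i\|\big).
\]
By \eqref{energy} we can fix $\delta$, independently of the $\psi_i$, so that this is at most $1/8$. Put
\[
Z_{i\alpha}=\int_r^\infty\!\!\int_r^\infty f(a)\overline{f(b)}\;U(-a,-b)\,Y_{i\alpha}\,U(a,b)\,\d a\,\d b .
\]
The integrand lies in $\mm(r-a,r-b)'\subset\mm_\R'$. The row $(Z_{1\alpha},\ldots,Z_{n\alpha})$ is an integral of unitary conjugates of a row of norm at most one, so its norm is at most $M=\|f\|_1^2$. Finally, $Z_{i\alpha}\Phi=FY_{i\alpha}\Phi$, and so
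\[
\psi_{i\alpha}-Z_{i\alpha}\Phi=(1-F)\psi_{i\alpha}+F(\psi_{i\alpha}-Y_{i\alpha}\Phi).
\]
In the $\ell^2$ norm over $(i,\alpha)$, each of the two terms is at most $\sqrt n/8$. This proves \eqref{step2}.

\medskip

{\bf Step 3.} Since $J$ commutes with $\widetilde N_\pm$, Steps 1 and 2 apply to the orthonormal family $J\psi_i$. Its components in the basis $(J_\s e_\alpha)$ are $J_\R\psi_{i\alpha}$. Conjugating the resulting operators by $J_\R$, we obtain $X_{i\alpha}\in\mm_\R$ which satisfy \eqref{step2} in place of the $Z_{i\alpha}$.

As $\sum_{i,\alpha}\|\psi_{i\alpha}\|^2=n$, the two approximations give
\[
\Big|\sum_{i,\alpha}\sca{X_{i\alpha}\Phi}{Z_{i\alpha}\Phi}\Big|\ge n\Big(1-\frac14-\frac14-\frac1{16}\Big)=\frac{7n}{16}.
\]
On the other hand, $X_{i\alpha}^*$ commutes with $Z_{i\alpha}$. So the same sum equals
\[
\sum_{i,\alpha}\sca{Z_{i\alpha}^*\Phi}{X_{i\alpha}^*\Phi},
\]
whose modulus is at most $d_\s M^2$ by the Cauchy--Schwarz inequality and the row bounds. Hence $n\le16\,d_\s M^2/7$, and ${\cal X}$ is finite-dimensional. \qed

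\subsection{Proof of Theorem \ref{main}}
\label{pfmain}

Choose $\lambda_0$ so that Proposition \ref{fredholm} applies on $(-\lambda_0,\lambda_0)$. Under M or C we take $\lambda_0=\infty$.

\medskip

(a) By Proposition \ref{fredholm}, $\ker D(\lambda)$ is finite-dimensional. Lemma \ref{singular} gives (a), together with $\nu(\lambda)=\dim\ker D(\lambda)$.

\medskip

(b) Consider the bounded operators $A(\lambda)=D(\overline\lambda)^*D(\lambda)$ on the Hilbert space $\dom$. They are analytic near the real axis and nonnegative for real $\lambda$.

Fix $\lambda_1\in(-\lambda_0,\lambda_0)$. On the spectral subspace of $A(\lambda_1)$ for $[0,\delta^2]$,
\[
\|D(\lambda_1)\psi\|\le\delta\|\psi\|_\dom\le\delta\big(\|D(\lambda_1)\psi\|+C\|\psi\|\big).
\]
For small $\delta$, Proposition \ref{fredholm} shows that this subspace is finite-dimensional. Thus $0$ is an isolated eigenvalue of $A(\lambda_1)$, of finite multiplicity $\nu(\lambda_1)$.

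By Rellich's theorem \cite[Chapter VII]{K}, for $\lambda$ near $\lambda_1$ the spectrum of $A(\lambda)$ near $0$ consists of $\nu(\lambda_1)$ real analytic eigenvalue branches. Each branch either vanishes identically or has an isolated zero at $\lambda_1$. So $\nu$ is constant on a punctured neighbourhood of $\lambda_1$, with a value at most $\nu(\lambda_1)$. This holds at every point of the connected interval, and (b) follows.

\medskip

(c) Let $0\ne\lambda_n\to0$, and let $\psi_n$ be unit vectors with $L_{\lambda_n}\psi_n=e_n\psi_n$. By Lemma \ref{singular}, $D(\lambda_n)\psi_n=0$, so $\|N_j\psi_n\|\le C|\lambda_n|$. By \eqref{gap}, the vectors $\eta_n=Q\psi_n/\lambda_n$ are bounded. Since $PIP=0$, the eigenvalue equation splits into
\begin{equation}
(L_\s-e_n)P\psi_n=-\lambda_n^2PI\eta_n,\qquad (L_0-e_n)\eta_n=-QI\psi_n .
\label{split}
\end{equation}
Along a subsequence, $\psi_n$ converges to a unit vector $\psi\in\ran P$, and $\eta_n$ converges weakly to some $\eta\in\ran Q$. The first equation shows that $e_n$ converges to an eigenvalue $e$ of $L_\s$, with $\psi=P_e\psi$. The second gives $(L_0-e)\eta=-QI\psi$. As $L_0$ has no eigenvectors in $\ran Q$,
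\[
\Lambda_e\psi=-\lim_{\epsilon\downarrow0}P_eI(L_0-e-\i\epsilon)^{-1}(L_0-e)\eta=-P_eI\eta .
\]
Now apply $\lambda_n^{-2}P_e$ to the first equation in \eqref{split}. Since $P_eI$ has finite rank, we can pass to the limit and obtain
\begin{equation}
\Lambda_e\psi=\Big(\lim_n\frac{e-e_n}{\lambda_n^2}\Big)\psi .
\label{real}
\end{equation}
By FGR, $\psi$ is a multiple of $\Omega_0$.

If $\nu(\lambda_n)\ge2$ for all $n$, we could choose $\psi_n\perp\Omega_{\lambda_n}$. Then $\psi\perp\Omega_0$, a contradiction. Hence $\nu(\lambda)=1$ for small $\lambda\ne0$, and by (b) for all $\lambda\notin{\cal E}$.

For these $\lambda$, part (a) and the Riemann--Lebesgue lemma show that $\e^{\i tL_\lambda}$ converges weakly to $|\Omega_\lambda\rangle\langle\Omega_\lambda|$. For $B'\in\mm'$ and $A\in\mm$ it follows that
\[
\sca{B'\Omega_\lambda}{\alpha_\lambda^t(A)B'\Omega_\lambda}=\sca{B'^*B'\Omega_\lambda}{\e^{\i tL_\lambda}A\Omega_\lambda}\to\|B'\Omega_\lambda\|^2\sca{\Omega_\lambda}{A\Omega_\lambda}.
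\]
The vectors $B'\Omega_\lambda$ are dense, and every normal state of $\mm$ is a vector state. This proves \eqref{rte}. \qed

\medskip

Taking $\psi_n=\Omega_{\lambda_n}$ in \eqref{real} recovers the identity $\Lambda\Psi_\beta=0$ of \cite{M}. Since $\IM\Lambda\ge0$, it follows that $\Lambda^*\Psi_\beta=0$ as well.

\subsection{Proof of Theorem \ref{relax}}

Put $Z(t)=P\e^{-\i tL_\lambda}P$, $Z_0(t)=\e^{-\i t(L_\s-\lambda^2\Lambda)}$ and $\delta=|\lambda|^{1/5}$. Let $\varphi,\psi\in\ran P$ be unit vectors and $\psi_t=\e^{-\i tL_\lambda}\psi$. By \eqref{Nt} and $N_jP=0$,
\[
n_-(\psi_t)\le C|\lambda|,\qquad n_+(\e^{\i tL_\lambda}\varphi)\le C|\lambda|\qquad(t\ge0).
\]
Hence \eqref{product} gives
\begin{equation}
\|Z(t+s)-Z(t)Z(s)\|\le C|\lambda|^{1/2}\qquad(s,t\ge0).
\label{semi}
\end{equation}

We first treat bounded $\lambda^2t$. Duhamel's formula yields
\[
Q\psi_t=-\i\lambda\int_0^t\e^{-\i sL_0}QI\psi_{t-s}\,\d s,
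\]
and therefore
\[
Z'(t)\psi=-\i L_\s Z(t)\psi-\lambda^2\int_0^tPI\e^{-\i sL_0}QI(P+Q)\psi_{t-s}\,\d s .
\]
Paired with $\varphi$, the part of the integrand containing $Q\psi_{t-s}$ is
\[
\sca{I\e^{\i sL_0}QI\varphi}{Q\psi_{t-s}}=\sca{\e^{\i sL_0}I\varphi}{QIQ\psi_{t-s}} .
\]
By \eqref{product} and \eqref{scale}, the left side is $O(|\lambda|^{1/4})$ and the right side is $O(\e^{-s/4})$. So this quantity is $O(\delta\e^{-s/20})$.

Also, $M(s)=PI\e^{-\i sL_0}QIP=O(\e^{-s/4})$ by \eqref{mixing}. Thus $Z'=-\i L_\s Z+O(\lambda^2)$, and $Z(t-s)=\e^{\i sL_\s}Z(t)+O(\lambda^2s)$. We conclude that
\[
Z'(t)=(-\i L_\s-\lambda^2{\cal R})Z(t)+O\big(\lambda^2\delta+\lambda^2\e^{-t/4}\big),\qquad
{\cal R}=\int_0^\infty M(s)\e^{\i sL_\s}\d s .
\]
The diagonal blocks of ${\cal R}$ are $P_e{\cal R}P_e=-\i\Lambda_e$, and the rest of ${\cal R}$ is a commutator with $L_\s$. So a similarity transformation of the form $1+O(\lambda^2)$ takes $-\i L_\s-\lambda^2{\cal R}$ to $-\i(L_\s-\lambda^2\Lambda)+O(\lambda^4)$. As $Z_0(t)$ is a contraction, Duhamel's formula gives
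\begin{equation}
\|Z(t)-Z_0(t)\|\le C\delta(1+\lambda^2t).
\label{finite}
\end{equation}

Let $\Pi=|\Psi_\beta\rangle\langle\Psi_\beta|$, $Y=Z-\Pi$ and $Y_0=Z_0-\Pi$. Since $\Omega_\lambda=\Omega_0+O(\lambda)$, both $Z(t)\Pi$ and $\Pi Z(t)$ equal $\Pi+O(\lambda)$ uniformly in $t$. Thus $Y$ also satisfies \eqref{semi}. Since $\Lambda\Pi=\Pi\Lambda=0$, we have $Y_0(t+s)=Y_0(t)Y_0(s)$, and FGR gives $\|Y_0(t)\|\le C\e^{-c\lambda^2t}$.

Fix $\tau$, independent of $\lambda$, such that $\|Y_0(t_1)\|\le1/2$ for $t_1=\tau/\lambda^2$. By \eqref{semi} and \eqref{finite},
\[
\|Y(t+t_1)-Y_0(t+t_1)\|\le\tfrac12\|Y(t)-Y_0(t)\|+C\delta .
\]
Iterating this from $t\in[0,t_1]$ proves \eqref{davies}.

Finally, the initial state is represented by $b'\Omega_0$, where $b'\in\mm_\s'$ is bounded uniformly in $\rho$. For $A\in\mm_\s$,
\[
{\rm tr}\,\rho_\lambda(t)A=\sca{b'^*b'\Omega_0}{\alpha^t_\lambda(A)\Omega_0}
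=\sca{Z(t)b'^*b'\Psi_\beta}{A\Psi_\beta}+O(\lambda\|A\|).
\]
Since $\Pi b'^*b'\Psi_\beta=\Psi_\beta$, estimate \eqref{gibbs} follows. \qed

\subsection{Proofs of Theorems \ref{unruh} and \ref{chiral}}

In each case the $N_j$ generate one-parameter subgroups of the symmetry group. These subgroups are rescaled by $\e^{\i tL_\R}$ and inverted by the reflection. As $J_\R$ is antilinear, R1 follows. Condition V holds because the $B_a$ are smooth and have expectation zero. It remains to choose the $N_j$ and to check R2, M and C.

\medskip

{\it Proof of Theorem \ref{unruh}.} 1. Take $N_\pm={\sf P}^0\mp{\sf P}^1$. Then $U(a,b)$ is the translation by $(a-b,a+b,0,\ldots,0)$, which maps $W$ into itself for $a,b\ge0$. For large $r_0$ the wedge $W+(0,2r_0,0,\ldots,0)$ is spacelike to $O$. So M holds.

On $\ran Q$ we have $N_-\ge m$ wherever $N_+<m$. Splitting $Q$ accordingly gives
\[
|\sca{\varphi}{Q\psi}|\le\big(\|N_+\varphi\|+\|N_-\psi\|\big)/m\qquad(\|\varphi\|,\|\psi\|\le1).
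\]
The left side is also at most $1$, and R2 follows.

\medskip

2. We use a disjointness argument of the kind familiar from relative property (T), cf.\ \cite{Bu}. In momentum space put $p_\pm=p^0\mp p^1$, and let $q$ be the component $p^2$. Let $\e^{\i aN_\pm}$ represent the null rotations
\[
p_\pm\mapsto p_\pm,\qquad q\mapsto q+ap_\pm,\qquad p_\mp\mapsto p_\mp+2aq+a^2p_\pm .
\]
Conjugation by the boost replaces $a$ by $\e^{\pm t}a$.

Let $E_+$ and $E_-$ be the spectral projections of the energy-momentum for the sets $\{p\ne0:p_+\ge p_-\}$ and $\{p:p_->p_+\}$. By uniqueness of the vacuum, $E_++E_-=Q$. On the part of the forward cone belonging to $E_\pm$, we have $p_\pm>0$ and $|q|\le(p_+p_-)^{1/2}\le p_\pm$. The null rotation shifts $q/p_\pm$ by $a$. Therefore $E(a)=\e^{\i aN_\pm}E_\pm\e^{-\i aN_\pm}$ is the spectral projection of a set on which $|q/p_\pm-a|\le1$, and
\[
\int_\rx\|E(a)\varphi\|^2\d a\le2\|\varphi\|^2 .
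\]
For $\varphi\in\Dom N_\pm$, the integrable function $f(a)=\|E(a)\varphi\|^2$ satisfies $|f'(a)|\le2\|E(a)\varphi\|\,\|E(a)N_\pm\varphi\|$. Hence
\[
\|E_\pm\varphi\|^2=f(0)\le\tfrac12\int_\rx|f'(a)|\,\d a\le2\|\varphi\|\,\|N_\pm\varphi\| .
\]
Now R2 follows from $|\sca{\varphi}{Q\psi}|\le\|E_+\varphi\|\,\|\psi\|+\|\varphi\|\,\|E_-\psi\|$.

\medskip

3. To the two generators of case 2 we add ${\sf P}^0\mp{\sf P}^1$ and the special conformal generators ${\sf K}^0\mp{\sf K}^1$. Enlarging the family preserves R2. The four new operators are nonnegative. On smooth vectors their sum is four times the conformal Hamiltonian, which is essentially selfadjoint there. So their form sum has compact resolvent, and C holds. \qed

\medskip

{\it Proof of Theorem \ref{chiral}.} Let $N_+\ge0$ and $N_-\ge0$ generate the translations and the special conformal transformations. The conformal Hamiltonian is $(N_++N_-)/2$, so C follows as above.

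On $\ran Q$ the representation is a direct sum of irreducible ones with lowest weights $\ell\ge1$. Each of them has the standard realization on $L^2(0,\infty)$ \cite{AFF} in which
\[
N_+=\frac{x^2}2,\qquad N_-=\frac12\Big(-\partial_x^2+\frac{(2\ell-1)^2-1/4}{x^2}\Big),
\]
where $N_-$ is the Friedrichs extension. Hardy's inequality gives $N_-\ge\frac14N_+^{-1}$. For $\|\varphi\|,\|\psi\|\le1$ we obtain
\[
|\sca{\varphi}{Q\psi}|\le2\|N_+^{1/2}\varphi\|\,\|N_-^{1/2}\psi\|\le\|N_+\varphi\|+\|N_-\psi\| ,
\]
which implies R2. \qed

\subsection{Proofs of Propositions \ref{generic} and \ref{exception}}

For $\eta\in\dom\cap\ran Q$ put
\[
q_e(\eta)=\lim_{\epsilon\downarrow0}\epsilon^{1/2}\|(L_0-e-\i\epsilon)^{-1}\eta\| .
\]
By \eqref{mixing}, the spectral measure of $L_0$ in $\eta$ has a real analytic density, and $q_e(\eta)^2$ is $\pi$ times its value at $e$. Moreover $q_e$ is a seminorm, $q_e(\eta)\le C\|\eta\|_\dom$, and $q_e(\eta)=0$ if $\eta\in\ran(L_0-e)$.

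Every vector in $\ran P_e$ has the form $X\Omega_0$, with $X\in\mm_\s$ and $[H,X]=eX$. From $JV\Omega_0=\e^{-\beta L_0/2}V\Omega_0$ we get
\[
IX\Omega_0=[V,X]\Omega_0+\big(1-\e^{-\beta(L_0-e)/2}\big)XV\Omega_0 .
\]
The last vector lies in $\ran(L_0-e)$. Hence
\begin{equation}
\sca{X\Psi_\beta}{(\IM\Lambda_e)X\Psi_\beta}=q_e\big([V,X]\Omega_0\big)^2 .
\label{form}
\end{equation}
Condition FGR holds if, for every $e$, this expression vanishes only for scalar $X$.

\medskip

{\it Proof of Proposition \ref{generic}.} Analyticity of $\varrho_B$ follows from \eqref{mixing}. It is not identically zero because $\Phi$ is separating. The vectors $[G_\omega,X]\Psi_\beta$ lie in the eigenspaces of $L_\s$ for the distinct values $e+\omega$. So \eqref{form} equals
\[
\pi\sum_\omega\varrho_B(-\omega)\,\|[G_\omega,X]\Psi_\beta\|^2 .
\]
Under the hypothesis this vanishes only for scalar $X$. \qed

\medskip

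{\it Proof of Proposition \ref{exception}.} Take three independent copies of a free massive scalar field, with ${\cal K}=\cx^2$ and $H=0$. Let $A_1,A_2,A_3$ be the three copies of a nonzero, bounded, selfadjoint and smooth observable which is localized in $O$ and odd under the sign change of the field. With the Pauli matrices $\sigma_a$ and a small $\theta>0$, set
\[
A=\sum_a\sigma_a\otimes1\otimes A_a,\qquad u=\e^{\i\theta A},\qquad V_1=uL_0u^*-L_0 .
\]
The operator $V_1$ is bounded, smooth and local.

Changing the signs of two of the fields fixes $\Phi$ and $L_0$, and acts on $u$ like conjugation by the remaining Pauli matrix. So the matrix $PV_1P$ commutes with every $\sigma_a$, and is a scalar $c_0$. Then $V=V_1-c_0$ has the form \eqref{detector}. At $\lambda=1$ the dynamics of $\mm$ is implemented by $u\e^{\i tL_0}u^*$. It conserves the non-scalar observable $u\sigma_3u^*$, so \eqref{rte} fails.

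To check FGR, write $\dot A=\i[L_0,A]$, so that $V_1=-\theta\dot A-\frac\i2\theta^2[A,\dot A]+O(\theta^3)$. For $X\in\mm_\s$ this gives, in the norm of $\dom$,
\[
[V,X]\Omega_0=-\i\theta L_0[A,X]\Omega_0+\theta^2\sum_c[\sigma_c,X]\Psi_\beta\otimes\eta_c+O(\theta^3\|X\|).
\]
Here $\eta_3=(A_1\dot A_2-A_2\dot A_1)\Phi$, and $\eta_1,\eta_2$ are obtained by cyclic permutation. The first term lies in $\ran L_0$ and does not contribute to $q_0$.

The $\eta_c$ belong to different parity sectors, which are mutually orthogonal and invariant under $L_\R$. The spectral density of each $\eta_c$ at $0$ is
\[
\int_\rx4\omega^2\varrho_{A_1}(\omega)\varrho_{A_1}(-\omega)\,\d\omega .
\]
This is positive, since $\varrho_{A_1}$ is analytic and not identically zero. For traceless $X$ we conclude that $q_0([V,X]\Omega_0)\ge(c\theta^2-C\theta^3)\|X\|$ with $c>0$. By \eqref{form}, FGR holds for small $\theta$. \qed

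\end{document}
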